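\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\DN}{\mathsf{D}}
\newcommand{\bn}{\mathsf{bn}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qt}[1]{\mathcal{A}_{#1}}
\newcommand{\HM}[1]{\mathscr{H}_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\modprop}{\mathsf{\Lambda}^{\mathsf{mod}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
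\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the convergence of Heisenberg modules]{A Short Proof of the Convergence of Heisenberg Modules for the Modular Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latr\'emoli\`ere proved that Heisenberg modules over quantum $2$-tori depend continuously on the deformation parameter for the modular Gromov-Hausdorff propinquity. We give a short and direct proof, by writing down one explicit modular bridge built from a Gaussian. The same bridge shows that the dependence is locally H\"older with exponent $\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

Latr\'emoli\`ere's modular propinquity \cite{Lmod} extends the Gromov-Hausdorff distance to Hilbert modules over quantum metric spaces. Its first substantial application was the theorem \cite[Theorem 4.1]{Lconv} that the Heisenberg modules $\HM{\theta}^{p,q,d}$ over the quantum tori $\qt{\theta}$ vary continuously with $\theta\neq\frac pq$. This paper gives a simpler proof of that theorem, which also yields a rate of convergence. We start with the definitions involved.

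\begin{definition}[\cite{Rstates,Lprop}]
A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a lower semicontinuous Leibniz seminorm $\Lip$, densely defined on its self-adjoint part and vanishing exactly on $\R1$, such that
\[
\mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| : a=a^*,\ \Lip(a)\leq1\}
\]
metrizes the weak* topology of the state space $\St(\A)$.
\end{definition}

\begin{definition}[\cite{Lmod}]
A \emph{metrized quantum vector bundle} over $(\A,\Lip)$ is a left Hilbert $\A$-module with a densely defined norm $\DN$, called a \emph{D-norm}, which dominates the Hilbert module norm, has a compact unit ball, and is tied to $\Lip$ by two Leibniz-type inequalities.
\end{definition}

We omit these two inequalities, since the only estimate of that kind which we need is proved in Lemma \ref{covariance}. Two bundles are compared by means of bridges.

\begin{definition}[\cite{Lprop,Lmod}]
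Let $\mathscr{M}$ and $\mathscr{N}$ be metrized quantum vector bundles over $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$. A \emph{bridge} $(\D,x,\pi_\A,\pi_\B)$ from $\A$ to $\B$ consists of a unital C*-algebra $\D$, unital *-monomorphisms $\pi_\A:\A\to\D$ and $\pi_\B:\B\to\D$, and a \emph{pivot} $x\in\D$ of norm one for which
\[
\St_1=\{\varphi\in\St(\D) : \varphi(cx)=\varphi(xc)=\varphi(c)\text{ for all }c\in\D\}
\]
is not empty. A \emph{modular bridge} is a bridge together with \emph{anchors} $(\omega_j)_{j\in J}$ and \emph{co-anchors} $(\eta_j)_{j\in J}$ lying in the D-norm unit balls of $\mathscr{M}$ and $\mathscr{N}$, respectively.
\end{definition}

\begin{definition}[\cite{Lprop,Lmod}]\label{length}
Write $\bn(a,b)=\|\pi_\A(a)x-x\pi_\B(b)\|$ for $a\in\A$ and $b\in\B$. Four numbers are attached to a modular bridge $\gamma$.
\begin{enumerate}
\item The \emph{reach} is the Hausdorff distance in $\D$ between $\{\pi_\A(a)x : a=a^*,\ \Lip_\A(a)\leq1\}$ and $\{x\pi_\B(b) : b=b^*,\ \Lip_\B(b)\leq1\}$.
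\item The \emph{height} is the larger of the Hausdorff distances from $\St_1\circ\pi_\A$ to $\St(\A)$ for $\mk_{\Lip_\A}$, and from $\St_1\circ\pi_\B$ to $\St(\B)$ for $\mk_{\Lip_\B}$.
\item The \emph{modular reach} is $\sup_{i,j\in J}\bn(\ip{\omega_i}{\omega_j},\ip{\eta_i}{\eta_j})$.
\item The \emph{imprint} is the larger of the Hausdorff distances from the anchors, and from the co-anchors, to the D-norm unit ball containing them. The metric used is $(\omega,\omega')\mapsto\sup_{\DN(\xi)\leq1}\|\ip{\omega-\omega'}{\xi}\|$, which is at most $\|\omega-\omega'\|$.
\end{enumerate}
The \emph{length} $\lambda(\gamma)$ is the maximum of the reach, the height, and the sum of the modular reach and the imprint.
\end{definition}

The modular propinquity $\modprop$ is an infimum of total lengths of finite chains of modular bridges. Hence
\begin{equation}\label{bound}
\modprop(\mathscr{M},\mathscr{N})\leq\lambda(\gamma)
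\end{equation}
for every modular bridge $\gamma$ from $\mathscr{M}$ to $\mathscr{N}$. We need nothing else about $\modprop$.

The proof in \cite{Lconv}, which is the only one we know of, has three parts. It shows that the D-norm of a Schwartz function is continuous in $\theta$. It uses Laguerre expansions, Hermite functions and the estimates of \cite{Lheis} to find finite sets of anchors that serve for all nearby parameters. It then attaches these anchors to the bridges between quantum tori constructed in \cite{Ltori}. We use none of these results, nor the continuity of the field of quantum tori.

Our strategy is to change the parameter from $\theta$ to $\vartheta$ by tensoring with the Schr\"odinger representation of Planck constant $\vartheta-\theta$, and then to remove the extra factor with a Gaussian. For the algebras, this gives a bridge and a positive map $\Phi:\qt{\theta}\to\qt{\vartheta}$. For the modules, it gives a map $S$ satisfying $\ip{S\xi}{S\xi}\leq\Phi\ip{\xi}{\xi}$. Going from $\theta$ to $\vartheta$ and back almost returns $\xi$, which forces this inequality to be almost an equality. We can therefore take the whole D-norm unit ball as the set of anchors, and its image under $S$, slightly shrunk, as the set of co-anchors.

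Several ingredients have precedents. Gerhold and Shalit \cite{GS} compare rotation algebras by compressing Weyl unitaries, with the same Gaussian factor as in $\Phi$. The exponent $\frac12$ is familiar from their work and from that of Haagerup and R{\o}rdam \cite{HR}. A coherent-state projection as a pivot, with a pair of almost inverse positive maps, is Rieffel's method for matrix algebras converging to the sphere \cite{Rsphere,Rbridges}. The isometry $V$ of Lemma \ref{product} is a form of the beam splitter of quantum optics, and is analogous to the embedding of highest weight representations used in \cite{Rdist}. Gerhold, Lamando and Luef \cite{GLL} assemble Heisenberg modules into a Banach bundle and obtain H\"older estimates for sufficiently regular vectors, but they do not estimate the propinquity.

\begin{notation}
Inner products are linear in the first variable, and those without a subscript are Hilbert space inner products from now on. Seminorms take the value $\infty$ off their domains. For $z=(z_1,z_2)\in\R^2$, we write $|z|$ for the Euclidean norm and set $z^\perp=(z_2,-z_1)$. An arbitrary norm $\|\cdot\|$ on $\R^2$ is fixed throughout.
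\end{notation}

\section{Background on Heisenberg modules}

For $\theta\in\R$ and $z,w\in\R^2$, let $\e_\theta(z,w)=\exp(i\pi\theta\,z^\perp\cdot w)$. An \emph{$\e_\theta$-representation} of $\Z^2$ or $\R^2$ is a family of unitaries with $u^zu^w=\e_\theta(z,w)u^{z+w}$. It satisfies $(u^z)^*=u^{-z}$ and
\begin{equation}\label{ccr}
u^zu^wu^{-z}=\exp(2i\pi\theta\,z^\perp\cdot w)\,u^w .
\end{equation}
The tensor product of an $\e_\theta$-representation and an $\e_{\theta'}$-representation is an $\e_{\theta+\theta'}$-representation.

The \emph{quantum torus} $\qt{\theta}$ is the C*-algebra generated by a universal $\e_\theta$-representation $(U_\theta^n)_{n\in\Z^2}$. It has a faithful tracial state $\tau$ with $\tau(U_\theta^n)=0$ for $n\neq0$, and each $a\in\qt{\theta}$ is determined by its Fourier coefficients $a(n)=\tau(aU_\theta^{-n})$. The dual action is given by $\beta^wU_\theta^n=e^{iw\cdot n}U_\theta^n$ for $w\in\R^2$. For every $a\in\qt{\theta}$, self-adjoint or not, we set
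\[
\Lip_\theta(a)=\sup_{w\neq0}\frac{\|\beta^wa-a\|}{\|w\|}.
\]

For $h\neq0$, the \emph{Schr\"odinger representation} is the $\e_h$-representation of $\R^2$ given on $L^2(\R)$, and by the same formula on $L^2(\R,\C^d)$, by
\[
\sigma_h^z\xi(s)=\exp(i\pi hz_1z_2+2i\pi sz_1)\,\xi(s+hz_2).
\]

Fix integers $p$ and $q\geq1$, and a positive multiple $d$ of $q$. Let $\rho$ be the $\e_{p/q}$-representation of $\Z^2$ on $\C^d$ built from the clock and shift matrices; its particular form plays no role. Let $\theta\neq\frac pq$ and $h=\theta-\frac pq$. Then $\varpi_\theta^n=\sigma_h^n\otimes\rho^n$ is an $\e_\theta$-representation of $\Z^2$ on $L^2(\R,\C^d)$. The \emph{Heisenberg module} $\HM{\theta}=\HM{\theta}^{p,q,d}$ of \cite{Connes,CR} is the completion of the Schwartz space $\Sch(\R,\C^d)$, on which $U_\theta^n$ acts as $\varpi_\theta^n$, for the $\qt{\theta}$-valued inner product with Fourier coefficients\footnote{In \cite{Lconv} the coefficients are written $\ip{\varpi_\theta^n\xi}{\eta}$. The two conventions differ by the automorphism $U_\theta^n\mapsto U_\theta^{-n}$, which preserves $\Lip_\theta$.}
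\[
\ip{\xi}{\eta}_\theta(n)=\ip{\xi}{\varpi_\theta^n\eta}.
\]
We denote its norm by $\|\cdot\|_\theta$. By \eqref{ccr},
\begin{equation}\label{cov}
\ip{\sigma_h^z\xi}{\sigma_h^z\eta}_\theta=\beta^{2\pi hz^\perp}\ip{\xi}{\eta}_\theta ,
\end{equation}
so each $\sigma_h^z$ extends to an isometry of $\HM{\theta}$. The D-norm is
\[
\DN_\theta(\xi)=\sup\left\{\|\xi\|_\theta,\ \frac{\|\sigma_h^z\xi-\xi\|_\theta}{2\pi|h|\,\|z\|} : z\neq0\right\}.
\]
We write $\Omega_\theta=(\HM{\theta},\ip{\cdot}{\cdot}_\theta,\DN_\theta,\qt{\theta},\Lip_\theta)$. That $\Omega_\theta$ is a metrized quantum vector bundle \cite{Lheis} is presupposed by the statement of the main theorem. Of this fact, our estimates use only that the domain of $\DN_\theta$ is dense.

\begin{lemma}\label{covariance}
The map $z\mapsto\sigma_h^z\xi$ is continuous for every $\xi\in\HM{\theta}$. Moreover, with $K=2\sup_{z\neq0}\|z\|/\|z^\perp\|$, we have
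\[
\Lip_\theta(\ip{\xi}{\eta}_\theta)\leq K\,\DN_\theta(\xi)\DN_\theta(\eta).
\]
\end{lemma}

\begin{proof}
Continuity at $z=0$ is clear on the dense domain of $\DN_\theta$. It follows for all $\xi$ and $z$ because $\sigma_h$ is a projective action by isometries with a continuous multiplier. By \eqref{cov}, for $a=\ip{\xi}{\eta}_\theta$,
\[
\|\beta^{2\pi hz^\perp}a-a\|\leq\|\sigma_h^z\xi-\xi\|_\theta\|\eta\|_\theta+\|\xi\|_\theta\|\sigma_h^z\eta-\eta\|_\theta\leq4\pi|h|\,\|z\|\,\DN_\theta(\xi)\DN_\theta(\eta).\qedhere
\]
\end{proof}

We also record the usual test for positivity in a quantum torus.

\begin{lemma}\label{positivity}
Let $u$ be an $\e_\theta$-representation of $\Z^2$ on a Hilbert space containing a vector $\zeta$. If $a\in\qt{\theta}$ satisfies $a(n)=\ip{\zeta}{u^n\zeta}$ for all $n$, then $a\geq0$.
\end{lemma}

\begin{proof}
Extend $u$ to a *-representation of $\qt{\theta}$. The identity $\tau(ac)=\ip{u(c)\zeta}{\zeta}$ holds for $c=U_\theta^{-n}$, hence for all $c\in\qt{\theta}$. Thus $\tau(b^*ab)=\|u(b^*)\zeta\|^2\geq0$ for all $b$. So $a$ is positive in the GNS representation of $\tau$, which is faithful.
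\end{proof}

\section{A Gaussian bridge between quantum tori}

\begin{notation}\label{standing}
For the rest of the paper, $I$ is a compact interval not containing $\frac pq$, and $\theta,\vartheta$ are distinct points of $I$. We set
\[
h=\theta-\tfrac pq,\qquad k=\vartheta-\tfrac pq,\qquad\delta=k-h,\qquad\eps=|\delta|^{1/2}.
\]
We write $X\lesssim Y$ when $X\leq CY$ for a constant $C$ depending only on the interval $I-\frac pq$ and the norm on $\R^2$. In particular $\eps$, $|h|^{\pm1}$ and $|k|^{\pm1}$ are all $\lesssim1$. Let
\[
g(s)=2^{1/4}\eps^{-1/2}e^{-\pi s^2/\eps^2}\quad(s\in\R),\qquad\phi(z)=e^{-\pi\eps^2|z|^2/2}\quad(z\in\R^2).
\]
Then $g$ is a unit vector of $L^2(\R)$, and $P$ denotes the projection onto $\C g$.
\end{notation}

Exchanging $\theta$ and $\vartheta$ does not change $\eps$, $g$ or $\phi$. Every statement below therefore also holds after this exchange, with the same constants.

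Let $W^zf=\overline{\sigma_\delta^z\bar f}$, which defines an $\e_{-\delta}$-representation on $L^2(\R)$. Let $\D$ be the spatial tensor product of $\qt{\vartheta}$ with the algebra of bounded operators on $L^2(\R)$. Since $\vartheta-\delta=\theta$, the formulas
\[
\pi(U_\theta^n)=U_\vartheta^n\otimes W^n,\qquad\iota(b)=b\otimes1
\]
define unital *-morphisms $\pi:\qt{\theta}\to\D$ and $\iota:\qt{\vartheta}\to\D$. Our pivot is the projection $x=1\otimes P$.

For $f\in L^2(\R)$, let $\chi_f$ be the vector functional $A\mapsto\ip{A\bar f}{\bar f}$, and put $\Phi_f=(\mathrm{id}\otimes\chi_f)\circ\pi$. This is a positive map from $\qt{\theta}$ to $\qt{\vartheta}$ of norm $\|f\|_2^2$, and
\begin{equation}\label{multiplier}
(\Phi_fa)(n)=\ip{f}{\sigma_\delta^nf}\,a(n).
\end{equation}
Let $\Phi=\Phi_g$, which is unital. Let $\Psi:\qt{\vartheta}\to\qt{\theta}$ be the map obtained from $\Phi$ by exchanging $\theta$ and $\vartheta$.

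\begin{theorem}\label{base}
The quadruple $(\D,x,\pi,\iota)$ is a bridge from $\qt{\theta}$ to $\qt{\vartheta}$ whose reach and height are $\lesssim\eps$. For all $a\in\qt{\theta}$ and $b\in\qt{\vartheta}$,
\begin{align}
\|\Psi\Phi a-a\|&\lesssim\eps\,\Lip_\theta(a),\label{roundtrip}\\
\bn(a,b)&\lesssim\eps\,\Lip_\theta(a)+\|\Phi a-b\|.\label{bn}
\end{align}
\end{theorem}

The proof rests on two classical Gaussian integrals. The second is von Neumann's formula for the vacuum projection \cite{vN}.

\begin{lemma}\label{gauss}
We have $\ip{g}{\sigma_\delta^zg}=\phi(z)$ and, in the strong operator topology,
\[
P=\eps^2\int_{\R^2}\phi(z)\,\sigma_\delta^z\,dz=\eps^2\int_{\R^2}\phi(z)\,W^z\,dz .
\]
\end{lemma}

\begin{proof}
Substituting $r=s+\delta z_2/2$ gives
\[
\ip{\sigma_\delta^zg}{g}=e^{-\pi\eps^2z_2^2/2}\int e^{2i\pi rz_1}g(r)^2\,dr=\phi(z),
\]
which is real. For a Schwartz function $f$, integrate in $z_1$ and then substitute $t=s+\delta z_2$:
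\[
\eps^2\!\int\phi(z)\,\sigma_\delta^zf(s)\,dz=\frac{\sqrt2}{\eps}\int e^{-\pi\frac{(t-s)^2+(t+s)^2}{2\eps^2}}f(t)\,dt=g(s)\int g(t)f(t)\,dt .
\]
The formula with $W^z$ follows by complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
By \eqref{multiplier} and Lemma \ref{gauss}, both $\Phi$ and $\Psi$ multiply the $n$-th Fourier coefficient by $\phi(n)\neq0$. So $\Phi$ is injective, and hence so is $\pi$. The contractions $\Phi$ and $\Psi$ commute with the dual actions, so they do not increase the seminorms $\Lip$. Comparing Fourier coefficients gives
\[
\Psi\Phi a-a=\int_{\R^2}e^{-\pi|w|^2}\left(\beta^{2\pi\eps w}a-a\right)dw ,
\]
which proves \eqref{roundtrip}.

By \eqref{ccr}, conjugation by $1\otimes W^z$ sends $\pi(a)$ to $\pi(\beta^{-2\pi\delta z^\perp}a)$. Therefore $\|[\pi(a),1\otimes W^z]\|\lesssim\eps^2|z|\,\Lip_\theta(a)$, and Lemma \ref{gauss} yields
\[
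\|[\pi(a),x]\|\lesssim\eps^4\,\Lip_\theta(a)\int_{\R^2}\phi(z)|z|\,dz\lesssim\eps\,\Lip_\theta(a).
\]
Since $x\pi(a)x=\Phi a\otimes P$, we have $\pi(a)x-x\iota(b)=[\pi(a),x]x+(\Phi a-b)\otimes P$. This proves \eqref{bn}.

To bound the reach, match a self-adjoint $a$ such that $\Lip_\theta(a)\leq1$ with $\Phi a$, and a self-adjoint $b$ such that $\Lip_\vartheta(b)\leq1$ with $\Psi b$. By \eqref{bn} and the exchanged form of \eqref{roundtrip}, both $\bn(a,\Phi a)$ and $\bn(\Psi b,b)$ are $\lesssim\eps$.

Finally, let $\psi\in\St(\qt{\vartheta})$. The state $\psi\otimes\chi_g$ takes the value $1$ at the projection $x$, so it belongs to $\St_1$. Its compositions with $\iota$ and $\pi$ are $\psi$ and $\psi\circ\Phi$. Thus $\St_1\circ\iota=\St(\qt{\vartheta})$, and $\St_1\circ\pi$ contains $\varphi\circ\Psi\Phi$ for every $\varphi\in\St(\qt{\theta})$. By \eqref{roundtrip}, $\mk_{\Lip_\theta}(\varphi,\varphi\circ\Psi\Phi)\lesssim\eps$. So the height is $\lesssim\eps$.
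\end{proof}

\section{Convergence}

We can now state the main result. Its last assertion is \cite[Theorem 4.1]{Lconv}.

\begin{theorem}\label{main}
Let $\|\cdot\|$ be any norm on $\R^2$, let $p\in\Z$, let $q\geq1$ be an integer, and let $d$ be a positive multiple of $q$. For every compact interval $I\subseteq\R\setminus\{\frac pq\}$ there is a constant $C$ such that
\[
\modprop(\Omega_\vartheta,\Omega_\theta)\leq C\,|\vartheta-\theta|^{1/2}\qquad\text{for all }\theta,\vartheta\in I .
\]
In particular, $\lim_{\vartheta\to\theta}\modprop(\Omega_\vartheta,\Omega_\theta)=0$ for every $\theta\neq\frac pq$.
\end{theorem}

We keep Notation \ref{standing}. Two lemmas precede the proof: the first constructs maps between the modules, and the second shows that one of these maps almost preserves all the structure. For $\xi\in\Sch(\R,\C^d)$ and $f\in\Sch(\R)$, define the Schwartz function
\[
(\xi\star f)(s)=\int_\R\xi(s-t)\,f(t)\,g\!\left(t-\tfrac\delta k s\right)dt .
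\]

\begin{lemma}\label{product}
For $f\in\Sch(\R)$, the map $\xi\mapsto\xi\star f$ extends to a linear map from $\HM{\theta}$ to $\HM{\vartheta}$ of norm at most $\|f\|_2$. For all $\xi\in\HM{\theta}$ and $z\in\R^2$,
\begin{align}
\sigma_k^z(\xi\star f)&=(\sigma_h^z\xi)\star(\sigma_\delta^zf),\label{equivariance}\\
\ip{\xi\star f}{\xi\star f}_\vartheta&\leq\Phi_f\ip{\xi}{\xi}_\theta .\label{schwarz}
\end{align}
\end{lemma}

\begin{proof}
Define an isometry $V:L^2(\R,\C^d)\to L^2(\R^2,\C^d)=L^2(\R,\C^d)\otimes L^2(\R)$ by
\[
V\eta(r,t)=\eta(r+t)\,g\!\left(t-\tfrac\delta k(r+t)\right).
\]
For a Schwartz function $\xi$, we have $\xi\star f=V^*(\xi\otimes f)$. Since $h+\delta=k$, the translation of $(r,t)$ by $(hz_2,\delta z_2)$ adds $kz_2$ to $r+t$ and fixes the argument of $g$. Hence
\[
(\sigma_h^z\otimes\sigma_\delta^z)V=V\sigma_k^z .
\]
Taking adjoints and replacing $z$ by $-z$ gives \eqref{equivariance}.

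As $V$ commutes with the matrices $\rho^n$, the $\e_\vartheta$-representation $u^n=\varpi_\theta^n\otimes\sigma_\delta^n$ satisfies $u^nV=V\varpi_\vartheta^n$. So the range of $V$ reduces $u$. Write $\xi\otimes f=V(\xi\star f)+\zeta$, with $\zeta$ orthogonal to that range. Then
\[
\ip{\xi}{\varpi_\theta^n\xi}\ip{f}{\sigma_\delta^nf}=\ip{\xi\otimes f}{u^n(\xi\otimes f)}=\ip{\xi\star f}{\varpi_\vartheta^n(\xi\star f)}+\ip{\zeta}{u^n\zeta}.
\]
By \eqref{multiplier}, this says that $\Phi_f\ip{\xi}{\xi}_\theta-\ip{\xi\star f}{\xi\star f}_\vartheta$ has Fourier coefficients $\ip{\zeta}{u^n\zeta}$. It is positive by Lemma \ref{positivity}, which proves \eqref{schwarz} for Schwartz functions. Taking norms gives $\|\xi\star f\|_\vartheta\leq\|f\|_2\|\xi\|_\theta$, and everything extends to $\HM{\theta}$ by continuity.
\end{proof}

Let $S:\HM{\theta}\to\HM{\vartheta}$ be the contraction $S\xi=\xi\star g$. Let $T:\HM{\vartheta}\to\HM{\theta}$ be the contraction obtained by exchanging $\theta$ and $\vartheta$.

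\begin{lemma}\label{transfer}
There is a constant $C_0\lesssim1$ such that, for all $\xi,\xi'$ in the domain of $\DN_\theta$,
\begin{enumerate}
\item $\DN_\vartheta(S\xi)\leq(1+C_0\eps)\,\DN_\theta(\xi)$,
\item $\|TS\xi-\xi\|_\theta\lesssim\eps\,\DN_\theta(\xi)$,
\item $\|\Phi\ip{\xi}{\xi'}_\theta-\ip{S\xi}{S\xi'}_\vartheta\|\lesssim\eps\,\DN_\theta(\xi)\DN_\theta(\xi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{equivariance},
\[
\sigma_k^zS\xi-S\xi=(\sigma_h^z\xi-\xi)\star\sigma_\delta^zg+\xi\star(\sigma_\delta^zg-g).
\]
Lemma \ref{gauss} gives $\|\sigma_\delta^zg-g\|_2^2=2-2\phi(z)\leq\pi\eps^2|z|^2$. So by Lemma \ref{product},
\[
\|\sigma_k^zS\xi-S\xi\|_\vartheta\leq\left(2\pi|h|\,\|z\|+\sqrt\pi\,\eps|z|\right)\DN_\theta(\xi).
\]
Divide by $2\pi|k|\,\|z\|$, and use $|h|\leq|k|+\eps^2$ and $\|S\xi\|_\vartheta\leq\|\xi\|_\theta$.

(2) On Schwartz functions, $S=R_{\delta/k}$ and $T=R_{-\delta/h}$, where
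\[
R_\mu\xi(s)=\int_\R\xi(s-t)\,g(t)\,g(t-\mu s)\,dt .
\]
We estimate both operators in the single module $\HM{\theta}$. By Fourier inversion, $g(t-\mu s)=\int\hat g(\nu)e^{2i\pi\nu(\mu s-t)}\,d\nu$ with $\hat g(\nu)=2^{1/4}\eps^{1/2}e^{-\pi\eps^2\nu^2}$. Therefore
\begin{equation}\label{average}
R_\mu\xi=\iint m(t,\nu)\,\sigma_h^{(\mu\nu,0)}\sigma_h^{(0,-t/h)}\xi\,dt\,d\nu,\qquad m(t,\nu)=g(t)\hat g(\nu)e^{-2i\pi\nu t}.
\end{equation}
Here $\iint m=\int g^2=1$ and $|m(t,\nu)|=\sqrt2\,e^{-\pi(t^2/\eps^2+\eps^2\nu^2)}$.

By Lemma \ref{covariance}, the right side of \eqref{average} is a Bochner integral in $\HM{\theta}$ for every $\xi\in\HM{\theta}$. For Schwartz $\xi$ it agrees with the pointwise integral. Indeed, by Fubini's theorem the two agree under the functionals $\ip{\cdot}{\eta}_\theta(n)$ with $\eta$ Schwartz and $n\in\Z^2$, and these functionals separate the points of $\HM{\theta}$. So \eqref{average} extends $R_\mu$ to an operator on $\HM{\theta}$ of norm at most $\iint|m|=\sqrt2$. Since the $\sigma_h^z$ are isometries and $\iint m=1$,
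\[
\|R_\mu\xi-\xi\|_\theta\lesssim\DN_\theta(\xi)\iint|m(t,\nu)|\,(|t|+|\mu\nu|)\,dt\,d\nu\lesssim\Big(\eps+\frac{|\mu|}{\eps}\Big)\DN_\theta(\xi).
\]
Both of our values of $\mu$ satisfy $|\mu|\lesssim\eps^2$, and $TS=R_{-\delta/h}R_{\delta/k}$ on $\HM{\theta}$ by density. Hence
\[
\|TS\xi-\xi\|_\theta\leq\sqrt2\,\|R_{\delta/k}\xi-\xi\|_\theta+\|R_{-\delta/h}\xi-\xi\|_\theta\lesssim\eps\,\DN_\theta(\xi).
\]

(3) By homogeneity and polarization, we may assume that $\xi'=\xi$ and $\DN_\theta(\xi)\leq1$. Put
\[
a=\ip{\xi}{\xi}_\theta,\qquad b=\ip{S\xi}{S\xi}_\vartheta,\qquad c=\ip{TS\xi}{TS\xi}_\theta .
\]
Inequality \eqref{schwarz} and its exchanged form give $b\leq\Phi a$ and $c\leq\Psi b$. As $\Phi$ is positive,
\[
0\leq\Phi a-b\leq\Phi(a-c)+(\Phi\Psi b-b).
\]
Now $\|a-c\|\leq2\|\xi-TS\xi\|_\theta\lesssim\eps$ by (2). Also $\Lip_\vartheta(b)\lesssim1$ by Lemma \ref{covariance} and (1), so $\|\Phi\Psi b-b\|\lesssim\eps$ by the exchanged form of \eqref{roundtrip}. Thus $\|\Phi a-b\|\lesssim\eps$.
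\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\theta\neq\vartheta$. Let $B_\theta$ and $B_\vartheta$ be the unit balls of $\DN_\theta$ and $\DN_\vartheta$, and let $\kappa=(1+C_0\eps)^{-1}$, so that $1-\kappa^2\lesssim\eps$. By Lemma \ref{transfer}(1), $\kappa S$ maps $B_\theta$ into $B_\vartheta$, and $\kappa T$ maps $B_\vartheta$ into $B_\theta$. Hence
\[
\gamma=\big(\D,\ x,\ \pi,\ \iota,\ (\xi)_{\xi\in B_\theta},\ (\kappa S\xi)_{\xi\in B_\theta}\big)
\]
is a modular bridge from $\Omega_\theta$ to $\Omega_\vartheta$. Its reach and height are $\lesssim\eps$ by Theorem \ref{base}.

For $\xi,\xi'\in B_\theta$, Inequality \eqref{bn}, Lemma \ref{covariance} and Lemma \ref{transfer}(3) give
\begin{multline*}
\bn\big(\ip{\xi}{\xi'}_\theta,\ \ip{\kappa S\xi}{\kappa S\xi'}_\vartheta\big)\\
\lesssim\eps\,\Lip_\theta(\ip{\xi}{\xi'}_\theta)+\|\Phi\ip{\xi}{\xi'}_\theta-\ip{S\xi}{S\xi'}_\vartheta\|+(1-\kappa^2)\lesssim\eps .
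\end{multline*}
So the modular reach is $\lesssim\eps$.

The anchors fill $B_\theta$. If $\eta\in B_\vartheta$, then $\kappa^2ST\eta$ is the co-anchor indexed by $\kappa T\eta$, and the exchanged form of Lemma \ref{transfer}(2) gives
\[
\|\kappa^2ST\eta-\eta\|_\vartheta\leq(1-\kappa^2)+\|ST\eta-\eta\|_\vartheta\lesssim\eps .
\]
So the imprint is $\lesssim\eps$ as well.

By Definition \ref{length} and Inequality \eqref{bound}, we conclude that $\modprop(\Omega_\theta,\Omega_\vartheta)\leq\lambda(\gamma)\lesssim\eps=|\vartheta-\theta|^{1/2}$. The limit follows by choosing for $I$ a neighborhood of $\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Connes}
A.~Connes, \emph{C*-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), 599--604.

\bibitem{CR}
A.~Connes and M.~A. Rieffel, \emph{Yang-Mills for noncommutative two-tori}, Contemp. Math. \textbf{62} (1987), 237--266.

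\bibitem{GLL}
M.~Gerhold, A.~Lamando, and F.~Luef, \emph{Linear deformations of Heisenberg modules and Gabor frames}, arXiv:2406.03724.

\bibitem{GS}
M.~Gerhold and O.~M. Shalit, \emph{Dilations of $q$-commuting unitaries}, arXiv:1902.10362.

\bibitem{HR}
U.~Haagerup and M.~R{\o}rdam, \emph{Perturbations of the rotation C*-algebras and of the Heisenberg commutation relation}, Duke Math. J. \textbf{77} (1995), 627--656.

\bibitem{Ltori}
F.~Latr\'emoli\`ere, \emph{Convergence of fuzzy tori and quantum tori for the quantum Gromov-Hausdorff propinquity: an explicit approach}, M\"unster J. Math. \textbf{8} (2015), arXiv:1312.0069.

\bibitem{Lprop}
F.~Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff propinquity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 365--411.

\bibitem{Lmod}
F.~Latr\'emoli\`ere, \emph{The modular Gromov-Hausdorff propinquity}, Dissertationes Math. \textbf{544} (2019), arXiv:1608.04881.

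\bibitem{Lheis}
F.~Latr\'emoli\`ere, \emph{Heisenberg modules over quantum $2$-tori are metrized quantum vector bundles}, Canad. J. Math. \textbf{72} (2020), arXiv:1703.07073.

\bibitem{Lconv}
F.~Latr\'emoli\`ere, \emph{Convergence of Heisenberg modules over quantum $2$-tori for the modular Gromov-Hausdorff propinquity}, J. Operator Theory \textbf{84} (2020), arXiv:1803.06601.

\bibitem{vN}
J.~von Neumann, \emph{Die Eindeutigkeit der Schr\"odingerschen Operatoren}, Math. Ann. \textbf{104} (1931), 570--578.

\bibitem{Rstates}
M.~A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem{Rsphere}
M.~A. Rieffel, \emph{Matrix algebras converge to the sphere for quantum Gromov-Hausdorff distance}, Mem. Amer. Math. Soc. \textbf{168} (2004), arXiv:math/0108005.

\bibitem{Rdist}
M.~A. Rieffel, \emph{Distances between matrix algebras that converge to coadjoint orbits}, arXiv:0910.1968.

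\bibitem{Rbridges}
M.~A. Rieffel, \emph{Matricial bridges for ``Matrix algebras converge to the sphere''}, arXiv:1502.00329.

\end{thebibliography}

\end{document}
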